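\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amstext,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newtheorem{THEO}{\bf Theorem}
\newtheorem{PR}{\bf Proposition}
\newtheorem{CO}{\bf Corollary}
\newtheorem{LM}{\bf Lemma}
\begin{document}
\begin{sloppypar}
\title{Einstein scales with a singular zero on compact Lorentzian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed Lorentzian manifold of dimension $n\geq4$ which carries an almost Einstein scale with a singular zero is conformally covered by the Einstein static universe. The metric is only assumed to be smooth, and no symmetry, causality, completeness or spin condition is imposed. As a consequence, Minkowski space is the only null complete Ricci-flat spacetime which embeds conformally into a closed manifold of the same dimension and has non-zero Euler characteristic or a non-compact Cauchy surface.\\

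MSC-class: 53C50, 53C18, 53C24, 83C30.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{ab1}
A metric $\sigma^{-2}g$ is Einstein exactly when $\sigma$ solves a conformally covariant, overdetermined linear equation of second order. Non-trivial solutions are called almost Einstein scales. They correspond to parallel sections of the tractor bundle, and they may have zeros (cf.\ \cite{BEG94}, \cite{Gov04}). The zero set is the conformal infinity of the Einstein metric in the sense of R.~Penrose \cite{Pen65}. We call a zero singular if $d\sigma$ vanishes there too. For example, the length square of a twistor spinor solves the equation, and it vanishes together with its differential at each zero of the spinor.

In Riemannian signature singular zeros are isolated (cf.\ \cite{Gov10}). They occur on the conformal completions of Ricci-flat spaces constructed by W.~K\"uhnel and H.-B.~Rademacher, which are not conformally flat (cf.\ \cite{KR96}, \cite{KR98}). On a closed manifold, however, the complement of the zeros is complete, Ricci-flat and asymptotically Euclidean, and Bishop's volume comparison shows that the manifold is conformally the round sphere. For twistor spinors this rigidity is due to A.~Lichnerowicz \cite{Lic90}.

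In Lorentzian signature a singular zero is the vertex of a light cone of zeros (cf.\ \cite{CGH14}). It is a regular point at spatial or timelike infinity for a vacuum spacetime. Locally there is no rigidity, as the analytic solutions of H.~Friedrich \cite{Fri88} show. F.~Leitner \cite{Lei06} attached such a vertex to the product of a time axis with the Eguchi--Hanson metric. The result is a $C^1$-metric carrying twistor spinors with an isolated zero, and he expected that nothing similar can happen on a compact space. His reason was the Lorentzian Lichnerowicz conjecture, since the spinors generate an essential conformal flow. Later flatness theorems, such as those of \cite{Fra07} and \cite{DFMPZ25}, rest on the dynamics of a conformal flow, and their global conclusions need analyticity. An almost Einstein scale by itself generates no conformal flow.

A related question is which spacetimes have a conformal compactification at all. C.~Frances \cite{Fra08} studied the question for Riemannian metrics and general Cartan geometries. Lorentzian results, mostly under causal assumptions on the extension, are given in \cite{Chr10} and \cite{Mul14}. It is classical that smoothness at spatial infinity forces the mass of a $4$-dimensional spacetime to vanish (cf.\ \cite{AH78}), and there are rigidity theorems for asymptotically simple vacuum spacetimes (cf.\ \cite{Gal00}). To conclude flatness, these arguments presuppose a complete spacelike slice or a standard causal structure. A compact Lorentzian manifold provides neither. It contains closed timelike curves, and a priori the light rays of the zero set may wind around for ever.

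In this paper we show that one singular zero nevertheless determines a closed Lorentzian manifold up to covering (Theorem \ref{TH2}). We deduce this from a rigidity theorem for a single compactified Einstein spacetime (Theorem \ref{TH1}), which also excludes compactifications of complete vacuum spacetimes (Corollary \ref{CO1}). The Lichnerowicz conjecture itself is not settled here. Section \ref{ab2} contains the definitions, the statements and an example. Section \ref{ab3} contains the proofs.

\section{Completion with vertex}
\label{ab2}
All manifolds and metrics are of class $C^\infty$. The dimension is $n\geq4$ and the signature is $(-,+,\ldots,+)$. On $\RR^n$ we write $\eta$ for the Minkowski metric,
\[
Q(x)=-(x^0)^2+(x^1)^2+\cdots+(x^{n-1})^2
\]
for its quadratic form and $|x|$ for the Euclidean norm.

Let $(M,g)$ be a Lorentzian manifold with Schouten tensor $P$. A tractor is a section $I=(\sigma,\mu,\rho)$ of $\RR\oplus TM\oplus\RR$. It is parallel if
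\begin{equation}\label{tr}
X(\sigma)=g(\mu,X),\qquad \nabla_X\mu=-\sigma P(X)-\rho X,\qquad X(\rho)=P(X,\mu)
\end{equation}
for all vectors $X$. The same equations define parallel transport along paths. We use the following standard facts (cf.\ \cite{BEG94}).
\begin{itemize}
\item The almost Einstein scales, i.e., the functions $\sigma\not\equiv0$ for which $\nabla d\sigma+\sigma P$ is pure trace, are the first components of the non-zero parallel tractors.
\item For a parallel tractor $2\sigma\rho+g(\mu,\mu)$ is constant. It vanishes exactly when $\sigma^{-2}g$ is Ricci-flat.
\item A local diffeomorphism $\Phi$ with $\Phi^*g=\Omega^2g'$ induces an isomorphism of the tractor bundles which commutes with parallel transport. It is triangular, with diagonal entries $\Omega$, $\Omega^{-1}d\Phi$ and $\Omega^{-1}$.
\end{itemize}

Let $(N,h)$ be a connected Lorentzian Einstein manifold. A \emph{conformal compactification} is a realisation of $N$ as a relatively compact open subset of some $(M,g)$ such that $h=\sigma^{-2}g$ for a positive function $\sigma$ on $N$. No regularity of $\partial N$ is required. We call the compactification \emph{admissible} if at least one of the following holds:
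\begin{enumerate}
\item[(A)] $\sigma$ tends to zero at $\partial N$;
\item[(B)] all null geodesics of $h$ are complete.
\end{enumerate}
Fix an admissible compactification and an auxiliary Riemannian metric on $M$. Let $I=(\sigma,\mu,\rho)$ be the parallel tractor on $N$ given by $\sigma$. We measure distances in $N$ by the Riemannian length of paths inside $N$. Let $\hat N$ be the metric completion, $\pi:\hat N\to M$ the natural map and
\[
\II\ :=\ \hat N\smallsetminus N .
\]

\begin{PR}\label{PR1}
The space $\hat N$ is compact. Every $p\in\II$ has a neighbourhood which $\pi$ identifies with $\overline V\cap U$, where $U$ is a coordinate neighbourhood of $\pi(p)$ and $V$ is a component of $N\cap U$. Every parallel tractor on $V$ extends to a smooth tractor on $U$. We have $\sigma(p)=0$, and one of the following cases occurs:
\begin{enumerate}
\item $\mu(p)\neq0$, and $V=\{\sigma>0\}$ is bounded by a smooth hypersurface;
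\item $\mu(p)=0$, $\rho(p)<0$, and $V=\{Q>0\}$ in normal coordinates;
\item $\mu(p)=0$, $\rho(p)>0$, and $V$ is one of the two components of $\{Q<0\}$ in normal coordinates.
\end{enumerate}
\end{PR}

We call $p$ a \emph{spatial vertex} in case (2) and a \emph{temporal vertex} in case (3). Vertices are isolated, hence finite in number. If there is a vertex, then $h$ is Ricci-flat and
\begin{equation}\label{null}
\mu(\sigma)=g(\mu,\mu)=-2\rho\sigma .
\end{equation}

The model is the Einstein static universe $\EE=\RR\times S^{n-1}$ with metric $-dT^2+g_{S^{n-1}}$ and scale $\sigma_\EE=\cos T+\cos\vartheta$, where $\vartheta$ is the distance from a pole of the sphere. On the diamond $\DD=\{|T|+\vartheta<\pi\}$ this scale gives the Minkowski metric. The closure $\overline\DD$ is the Penrose compactification. It has one spatial and two temporal vertices.

\begin{THEO}\label{TH1}
Let $(N,h)$ be a connected Lorentzian Einstein manifold of dimension $n\geq4$ with an admissible conformal compactification. If $\hat N$ has a vertex, then $(N,h)$ is isometric to Minkowski space, and the isometry extends to an identification of $\hat N$ with $\overline\DD$.
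\end{THEO}

\begin{THEO}\label{TH2}
Let $(M,g)$ be a closed connected Lorentzian manifold of dimension $n\geq4$ with an almost Einstein scale $\sigma$. If $\sigma$ and $d\sigma$ have a common zero, then the universal cover of $M$ is conformally equivalent to $\EE$, and every component of $\{\sigma\neq0\}$ with the metric $\sigma^{-2}g$ is Minkowski space.
\end{THEO}

On all other closed Lorentzian manifolds the zero set of an almost Einstein scale is therefore empty or a smooth hypersurface. In particular, a vertex of the kind constructed in \cite{Lei06} or \cite{Fri88} never occurs on a smooth closed manifold with non-zero Weyl tensor, whether or not a spinor is present.

\begin{CO}\label{CO1}
Let $(N,h)$ be a connected, null complete, Ricci-flat Lorentzian manifold of dimension $n\geq4$ which has a conformal compactification. Then $(N,h)$ is Minkowski space in each of the following cases:
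\begin{enumerate}
\item[a)] the Euler characteristic of $N$ is not zero;
\item[b)] $N$ is globally hyperbolic with a non-compact Cauchy surface;
\item[c)] $N$ is globally hyperbolic and timelike complete.
\end{enumerate}
\end{CO}

By part a), a null complete Ricci-flat metric on $\RR^n$ which is not flat has no conformal compactification. This includes the non-flat vacuum plane waves. The same holds for the product of a time axis with the complete Eguchi--Hanson space. Part c) uses the resolution of Bartnik's splitting conjecture in the preprint \cite{MO26}. Nothing else in this paper depends on that work.

Theorem \ref{TH1} follows from the next four propositions. The first one says that the light rays leaving a vertex refocus.

\begin{PR}\label{PR2}
Let $p$ be a vertex and consider one half cone of $\II$ at $p$. The integral curves of $\mu$ in this half cone all join $p$ to one and the same vertex $q$ of the other type, and they fill a half cone at $q$. Together with $p$ and $q$ they form a topological $(n-1)$-sphere.
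\end{PR}

The flow of $\mu$ on $\II$ is transversely conformal. On closed $3$-manifolds such flows were classified in \cite{Bru96} and \cite{Ghy96}. We need no classification, and use instead the length--area method of quasiconformal geometry (cf.\ \cite{Mos68}).

\begin{PR}\label{PR3}
Let $p$ be a spatial vertex. After a conformal change of $g$ and a constant rescaling of $h$ we have, in normal coordinates at $p$,
\[
g=\eta+O(|x|^{n-2}),\qquad \sigma=\tfrac12Q(x)+O(|x|^n).
\]
\end{PR}

This is a formal counterpart of the improved decay of Ricci-flat ends in \cite{BKN89}. The choice of gauge and the passage to an asymptotically flat end by inversion are familiar from the Yamabe problem (cf.\ \cite{LP87}).

\begin{PR}\label{PR4}
If $\hat N$ has a vertex, then $N$ contains a spacelike hypersurface $\Sigma$ whose first and second fundamental forms are those of an entire graph $t=w(y)$, $y\in\RR^{n-1}$, in Minkowski space, with $\sup|dw|<1$.
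\end{PR}

We obtain $\Sigma$ by pushing the sphere of Proposition \ref{PR2} slightly into $N$. We do not know in advance that $\Sigma$ is achronal, and $N$ might contain closed timelike curves away from $\Sigma$. The last step rules this out by compactness. It is close in spirit to Hawking's theorem on compactly generated Cauchy horizons \cite{Haw92}, although the proof is different.

\begin{PR}\label{PR5}
If $\hat N$ has a vertex, then there is a local isometry from the whole of Minkowski space to $(N,h)$.
\end{PR}

We close this section with an example which shows that a regular zero does not suffice. Write the Eguchi--Hanson metric as
\[
g_{EH}=\beta^{-2}dR^2+R^2(\theta_1^2+\theta_2^2+\beta^2\theta_3^2),\qquad \beta=\sqrt{1-(a/R)^4},
\]
where the $\theta_i$ are the standard invariant forms on $S^3/\{\pm1\}$ and a $2$-sphere is added at $R=a$. Take the metric $h=-ds^2+g_{EH}$ of \cite{Lei06}, but with $s\in\RR/\ZZ$. With $\sigma=1/R$ and $du=ds-\beta^{-1}dR$ we find
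\[
\sigma^2h=-\sigma^2du^2+2\beta^{-1}du\,d\sigma+\theta_1^2+\theta_2^2+\beta^2\theta_3^2 .
\]
This metric is analytic for $|\sigma|<1/a$ and invariant under $(u,\sigma)\mapsto(-u,-\sigma)$. Two copies thus fit together to a closed almost Einstein manifold which is not conformally flat. Its zero set is a smooth null hypersurface. As $h$ is complete, the example also shows that some hypothesis like a), b) or c) is needed in Corollary \ref{CO1}.

\section{Proofs of the statements}
\label{ab3}
Lengths, balls and norms of vectors and tractors refer to the auxiliary Riemannian metric. All paths considered stay in a fixed compact neighbourhood of $\overline N$. So parallel transport along a path of length $\ell$ changes the norm of a tractor at most by a factor $e^{C\ell}$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\begin{LM}\label{LM1}
a) If a path in $M$ starts in $N$ and the first component of the parallel transport of $I$ along it stays positive, then the path lies in $N$.

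b) For every $c>0$ there is $\delta>0$ such that $N$ contains the $\delta$-ball about each $x\in N$ with $\sigma(x)\geq c|I(x)|$.
\end{LM}

{\bf Proof.} Let $x$ be as in b). By \eqref{tr}, the transported first component stays positive along all paths from $x$ which are shorter than a constant depending on $c$. Hence a) implies b). Conversely, b) implies a), because a path as in a) cannot have a first point outside $N$.

Under (A), statement a) is clear. Under (B) it holds for broken null geodesics, since an affine parameter of $h$ is given by $\int\sigma^{-2}dt$, where $t$ is an affine parameter of $g$. Now follow in turn $n$ null geodesics in the directions of a local frame of null vectors. By the inverse function theorem, every point at small distance $\delta$ from $x$ is reached by such a path of length at most $C\delta$. This gives b). \hfill$\Box$\\

{\bf Proof of Proposition \ref{PR1}.} Let $(x_k)$ be a sequence in $N$. After passing to a subsequence, $x_k\to z$ in $M$ and $I(x_k)/|I(x_k)|\to J=(\sigma_0,\mu_0,\rho_0)\neq0$. Along a geodesic $\gamma$ of $g$, a parallel tractor satisfies
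\begin{equation}\label{ode}
\sigma'=g(\mu,\dot\gamma),\qquad \sigma''=-\sigma P(\dot\gamma,\dot\gamma)-\rho\,g(\dot\gamma,\dot\gamma).
\end{equation}
We choose $v\in T_zM$ and $v_k\in T_{x_k}M$ with $v_k\to v$ as follows. If $\sigma_0>0$, then $v$ is arbitrary. If $\sigma_0=0$ and $\mu_0\neq0$, we require $g(\mu_0,v)>0$. If both vanish, we require $\rho_0g(v,v)<0$, and we arrange $g(\mu(x_k),v_k)\geq0$ by taking a subsequence and possibly changing the sign of all the vectors.

In each case \eqref{ode} yields $t_0>0$ such that the transported first component of $I$ is positive along $\exp_{x_k}(tv_k)$ for $0\leq t\leq t_0$ and large $k$, and that of $J$ is positive along $\exp_z(tv)$ for $0<t\leq t_0$. By Lemma \ref{LM1} the former geodesics lie in $N$, and for fixed $t>0$ the points $\exp_{x_k}(tv_k)$ are centres of balls of a fixed radius in $N$. So they converge inside $N$ to $\exp_z(tv)$. Their distance in $N$ from $x_k$ is at most $Ct$. Hence $(x_k)$ is a Cauchy sequence, and the ray $\exp_z(tv)$ tends to its limit in $\hat N$ as $t\to0$. This proves that $\hat N$ is compact.

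In particular $N$ has finite diameter. Thus $I$ is bounded, is bounded away from zero and extends continuously to $\hat N$. Let $p\in\II$ and $z=\pi(p)$. Lemma \ref{LM1} b) gives $\sigma(p)=0$. As just shown, a ray $\exp_z(tv)$ in $N$ tends to $p$, with $v$ chosen as above.

Suppose that $\mu(p)\neq0$. Take a small coordinate box $U$ about $z$ in which the ray is the positive $x^1$-axis. Transport $I$ along the $x^1$-lines from a transverse disc in $N$ which meets the ray. If the box is short and thin enough, we get a smooth tractor $\tilde I$ on $U$ whose first component satisfies $\partial_1\tilde\sigma>0$. By Lemma \ref{LM1} a), the set $V=\{\tilde\sigma>0\}$ lies in $N$, and $I=\tilde I$ on $V$.

Suppose that $\mu(p)=0$. Let $U$ be a small ball in normal coordinates at $z$, and extend $I(p)$ to a smooth tractor $\tilde I$ by radial transport. By \eqref{ode}, $\tilde\sigma$ vanishes on the null rays. For $|e|=1$ the smooth function $t^{-2}\tilde\sigma(te)$ is therefore divisible by $Q(e)$, and the quotient equals $-\rho(p)/2$ at $t=0$. So $\tilde\sigma$ is comparable to $-\rho(p)Q$ on $U$. Let $V$ be the component of $\{\tilde\sigma>0\}$ which contains our ray.

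Call a unit direction $e$ in $V$ good if its ray lies in $N$ and tends to $p$. On a good ray we have $I=\tilde I$, hence $\sigma(te)\geq c|Q(e)|t^2$ and $|\mu(te)|\leq Ct$. Along the segment from $te$ to $te'$ the transported first component changes by at most $Ct^2|e-e'|$. By Lemma \ref{LM1} a), all $e'$ with $|e-e'|<c|Q(e)|$ are good as well. By connectedness all directions in $V$ are good. So again $V\subset N$ and $I=\tilde I$ on $V$.

In both cases $\sigma$ tends to zero at $\partial V\cap U$, so that $V$ is a component of $N\cap U$. The path metric of $V$ is locally equivalent to the ambient distance. Hence $\overline V\cap U$ is a neighbourhood of $p$ in $\hat N$. Any other parallel tractor on $V$ extends by the same transport as $I$. \hfill$\Box$\\

{\bf Proof of Proposition \ref{PR2}.} Put $m=n-2\geq2$. Away from the vertices $\II$ is a smooth null hypersurface, and by \eqref{null} the field $\mu$ is tangent to it and spans the kernel of the induced metric. Let $\varphi_s$ be its flow. By \eqref{tr} we have $L_\mu g=-2\rho g$ on $\II$.

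Near a vertex $p'$ we have $\mu=-\rho(p')x+O(|x|^2)$. So spatial vertices repel and temporal vertices attract. If $p$ is temporal, we replace $(\mu,\rho)$ by $(-\mu,-\rho)$ in this proof. Choose $r_0>0$ so small that $|x|$ changes monotonically and exponentially along the flow in the charts $|x|<3r_0$ about the vertices. For $i=1,2$ let $K_i$ be the compact set obtained from $\II$ by deleting the sets $|x|<ir_0$. Let $S\cong S^m$ be the section $|x|=2r_0$ of the given half cone.

Each forward orbit from $S$ either converges to an attracting vertex or stays in $K_2$. The starting points of the second kind form a closed set $E\subset S$. It suffices to show that $E$ is empty. For then the flow defines an injective local diffeomorphism from $S$ to the union of the sections $|x|=2r_0$ of the half cones at the attracting vertices, and its image is exactly one of these spheres.

Define $\lambda>0$ by $\varphi_s^*g=\lambda(x,s)^2g$ on $T_xS$. Then
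\begin{equation}\label{lam}
\partial_s\lambda=-\rho\lambda .
\end{equation}
The map $(x,s)\mapsto\varphi_s(x)$ is injective on $S\times\RR$, and it pulls the volume of $K_1$ back to a measure comparable with $\lambda^mdx\,ds$. Hence the function
\[
\Lambda(x)\ :=\ \int_{\{s\,:\,\varphi_s(x)\in K_1\}}\lambda(x,s)^m\,ds
\]
is integrable on $S$.

By compactness there are $\delta,\varepsilon>0$ and open $m$-discs $T_y$, centred at the points $y\in K_2$ and transverse to $\mu$, with the following properties. The discs with the metric $g$ are uniformly bi-Lipschitz to a Euclidean ball. The sets $\varphi_{[-2\delta,2\delta]}(T_y)$ are uniformly bi-Lipschitz flow boxes in $K_1$. If $y'=\varphi_\delta(y)\in K_2$, then every point of $T_y$ within distance $\varepsilon$ of $y$ flows into $T_{y'}$ in a time between $\delta/2$ and $2\delta$.

First we show that $E$ is open. Let $x_0\in E$ and $y_j=\varphi_{j\delta}(x_0)$. Let $D\subset S$ be a closed coordinate disc of small radius $r$ about $x_0$. Following the flow we obtain smooth maps
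\[
H_j:D\to T_{y_j},\qquad H_j(x)=\varphi_{s_j(x)}(x),
\]
where $H_0$ is defined because $r$ is small, and $H_{j+1}$ is defined whenever $\diam H_j(D)<\varepsilon$. Since $\mu$ spans the kernel of the induced metric, $H_j$ is conformal with factor $\lambda(x,s_j(x))$. By \eqref{lam},
\[
|dH_j(x)|^m\leq C\Lambda_j(x),\qquad \Lambda_j(x):=\int_{s_j(x)}^{s_j(x)+\delta}\lambda(x,s)^m\,ds\ \leq\ \Lambda(x).
\]
The map $H_j$ is open, so its Euclidean components take their extreme values on $\partial D$. The sphere $\partial D$ has dimension $m-1<m$. Morrey's inequality on it gives
\begin{equation}\label{mor}
\big(\diam H_j(D)\big)^m\ \leq\ Cr\int_{\partial D}\Lambda_j\ \leq\ Cr\int_{\partial D}\Lambda ,
\end{equation}
with $C$ independent of $j$ and $r$. Since $\Lambda$ is integrable on $S$ and $\int_0dr/r=\infty$, there are arbitrarily small $r$ for which the right side is less than $\varepsilon^m$. For such $r$ all $H_j$ are defined, by induction. Hence no orbit from $D$ converges to a vertex in forward time, i.e., $D\subset E$. Moreover, \eqref{mor} and dominated convergence show that $\diam H_j(D)\to0$.

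It remains to exclude $E=S$. In that case $S$ is covered by the interiors of finitely many such discs $D$. Adding constants from $[0,2\delta]$ to the functions $s_j$, we see that every $(x,s)\in D\times\RR$ with large $s$ lies on the graph of a smooth function $\hat s:D\to\RR$ such that
\[
\min\hat s\to\infty\qquad\mbox{and}\qquad \diam\{\varphi_{\hat s(x')}(x'):x'\in D\}\to0
\]
as $s\to\infty$, uniformly in $x$. Fix $x_0\in S$, take $t$ large and put
\[
y=\varphi_t(x_0),\qquad G=\{(x,s)\in S\times\RR:\ \varphi_s(x)\in T_y\}.
\]
Both natural maps $G\to S$ and $G\to T_y$ are local diffeomorphisms. Let $(x,s)\in G$ with $x\in D$, $s$ large and $\varphi_s(x)$ close to $y$. Projection along the flow box of $T_y$ turns $\hat s$ into a section of $G$ over $D$ through $(x,s)$. All points of this section again have large $s$ and images close to $y$.

Each meridian from $x_0$ to its antipode splits into at most $L$ arcs lying in one of the discs, where $L$ does not depend on $t$. So for large $t$ all meridians lift to $G$, starting at $(x_0,t)$. The lifts form a continuous section over the complement of the antipode. A small punctured disc about the antipode is connected. On it this section must therefore agree with the local section through the end point of any one lift. Thus $G\to S$ has a global section, and we obtain a local diffeomorphism from the sphere $S$ into the disc $T_y$. This is impossible. \hfill$\Box$\\

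{\bf Proof of Proposition \ref{PR3}.} Replacing $g$ by $e^{2\omega}g$, where $\omega$ vanishes to order $j+2$ at $p$, changes the symmetrisation of $\nabla^jP(p)$ by $-\partial^{j+2}\omega(p)$ and leaves the lower derivatives of $P$ at $p$ unchanged. So we may assume that these symmetrisations vanish for $j\leq n$. We scale $h$ so that $\rho(p)=-1$.

Suppose that the curvature of $g$ is $O(|x|^k)$ in normal coordinates, for some $k\geq0$. Then $g=\eta+O(|x|^{k+2})$, and integration of \eqref{tr} along the rays gives
\begin{equation}\label{tay}
\rho=-1+O(|x|^{k+2}),\qquad \mu=x+O(|x|^{k+3}),\qquad \sigma=\tfrac12Q(x)+O(|x|^{k+4}).
\end{equation}
All these quantities are smooth at $p$, so the estimates can be differentiated. On the cone $Q(x)>|x|^2/2$ we use the inverted coordinates $y=2x/Q(x)$. The inversion carries $4Q^{-2}\eta$ to $\eta$. Hence
\begin{equation}\label{dec}
\partial^j(h-\eta)=O(|y|^{-k-2-j})\qquad\mbox{for all }j\geq0 .
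\end{equation}

We must show that $k=n-4$ is possible. Assume instead that the exact order of vanishing of the curvature is some $k<n-4$. Let $W_k$ be the Taylor term of degree $k$ of the Weyl tensor of $g$. The divergence of the Weyl tensor is a non-zero multiple of $\nabla_aP_{bc}-\nabla_bP_{ac}$. If $W_k$ vanished, $\nabla^kP(p)$ would thus be totally symmetric, hence zero, and the curvature would vanish to higher order. So $W_k\neq0$.

Since $h$ is Ricci-flat, its curvature tensor, with lower indices, is $\sigma^{-2}$ times the Weyl tensor of $g$. In the coordinates $y$ it equals $\hat W+O(|y|^{-k-5})$, with the corresponding estimates for derivatives, where $\hat W\neq0$ is the transform of $4Q^{-2}W_k$ under the inversion. The tensor $\hat W$ has the symmetries of a Weyl tensor for $\eta$. Its components are homogeneous of degree $-k-4$, and they are polynomials divided by powers of $Q(y)$.

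Regard $\hat W$ as a $2$-form with values in the constant $2$-forms. The leading term of the second Bianchi identity is $d\hat W=0$. Contraction shows that $\hat W$ is divergence-free, and so $\Box_\eta\hat W=0$. Write $\hat W$ as a sum of terms $Q^aH$, where $H$ is a $\Box_\eta$-harmonic homogeneous polynomial of degree $l$ and $2a+l=-k-4$. This decomposition is unique, $a$ is negative, and
\[
\Box_\eta(Q^aH)=2a(2a+2l+n-2)\,Q^{a-1}H .
\]
So only the term with $l=k+6-n\leq1$ can occur. For $\hat W=Q^aH$ the Bianchi identity reads
\[
a\,dQ\wedge H+Q\,dH=0 .
\]
It follows that $dQ\wedge dH=0$ everywhere. As $dH$ is a constant $3$-form and $n\geq4$, this forces $dH=0$, and then $dQ\wedge H=0$. Contracting this identity and using the Weyl symmetries gives $\iota_yH=0$. Therefore $2QH=\iota_y(dQ\wedge H)=0$, which contradicts $\hat W\neq0$. \hfill$\Box$\\

For the next proof we need the rigid positive energy theorem, which goes back to E.~Witten \cite{Wit81}. We use the following special case of \cite[Theorem 3.1]{CM06}.

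\emph{Let $(\Sigma,\gamma,K)$ be vacuum initial data on a connected complete spin manifold of dimension $d\geq3$. Assume that the complement of a compact set is diffeomorphic to the exterior of a ball in $\RR^d$, with $\partial^j(\gamma-\delta)=O(r^{-\alpha-j})$ and $\partial^jK=O(r^{-\alpha-1-j})$ for all $j$ and some $\alpha>d-2$, so that the ADM energy vanishes. Then the data are those of a spacelike Cauchy surface in Minkowski space.}\\

{\bf Proof of Proposition \ref{PR4}.} By Proposition \ref{PR2} there are a spatial vertex $p$, a temporal vertex $q$ and a cone $\mathcal C\cong S\times\RR$ of integral curves of $\mu$ from $p$ to $q$. We use the gauge of Proposition \ref{PR3}, with $x^0>0$ on $\mathcal C$ near $p$. For a function $f$ we set
\[
\mathcal Lf:=\mu(f)+\rho f .
\]
By \eqref{lam} we have $\mathcal Lf=\lambda\,\partial_s(f/\lambda)$ on $\mathcal C$.

Near $p$ we take $f=x^0+(x^0)^2$. Then \eqref{tay} gives $\mathcal Lf=(x^0)^2+O(|x|^3)$, which is positive on $\mathcal C$ near $p$. Near $q$ we take $f=1$. There $\mathcal Lf=\rho>0$, and $f/\lambda\to\infty$ as $s\to\infty$. So we can interpolate on $\mathcal C$ in such a way that $f>0$ and $\partial_s(f/\lambda)>0$. We extend $f$ smoothly to a neighbourhood of $\overline{\mathcal C}$ in $\hat N$, keeping the two formulae near $p$ and $q$.

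Fix a small coordinate ball $B$ about $p$. Choose a compact neighbourhood $\mathcal U$ of $\overline{\mathcal C}$ in $\hat N$ so thin that $\mathcal Lf\geq c$ on $\mathcal U\smallsetminus B$ and
\[
\mathcal U\cap\II\cap\{f\geq0\}=\overline{\mathcal C} .
\]
This is possible because $f<0$ on the other half cone at $p$. The sphere $\overline{\mathcal C}$ is a neighbourhood retract and has no cohomology in degrees $1$ and $2$. So we may also assume that the tangent bundle is orientable, time-orientable and spin over $\mathcal U$.

Consider the compact sets
\[
Z_\varepsilon=\{\sigma=\varepsilon f\}\cap\mathcal U,\qquad\varepsilon>0 .
\]
They meet $\II$ only in $p$. As $\varepsilon\to0$ they accumulate only on $\overline{\mathcal C}$, so they lie in the interior of $\mathcal U$ for small $\varepsilon$. By \eqref{null}, the gradient $\nu=\mu-\varepsilon\grad f$ of $\sigma-\varepsilon f$ satisfies
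\[
g(\nu,\nu)=-2\varepsilon\,\mathcal Lf+\varepsilon^2g(\grad f,\grad f)\qquad\mbox{on }Z_\varepsilon .
\]
Outside $B$ this is negative for small $\varepsilon$. On $Z_\varepsilon\cap B$ we have $x^0\geq0$ and $Q(x)\leq C\varepsilon x^0$, hence $|x|\leq C(x^0+\varepsilon)$. If $B$ was chosen small enough, we get there
\[
\mathcal Lf\ \geq\ (x^0)^2-C\big((x^0)^3+\varepsilon^3\big)\ \geq\ -C\varepsilon^3,\qquad g(\grad f,\grad f)\leq-\tfrac12 ,
\]
and again $g(\nu,\nu)<0$ for small $\varepsilon$. Fix such an $\varepsilon$. Near $p$ the equation $\sigma=\varepsilon f$ defines a smooth graph over $\{x^0=0\}$ which is tangent to this hyperplane, and so lies in $N\cup\{p\}$. Thus $Z_\varepsilon$ is a closed spacelike hypersurface. Cutting off the graph function is a $C^1$-small change, so we may assume that $Z_\varepsilon$ coincides with $\{x^0=0\}$ near $p$.

Let $\Sigma$ be the component of $Z_\varepsilon$ through $p$, with $p$ removed. It is a connected spacelike spin hypersurface of the Ricci-flat manifold $(N,h)$, of dimension $d=n-1$. Outside a compact set it equals $\{y^0=0\}$. By Proposition \ref{PR3} and \eqref{dec}, it is complete and its data decay with $\alpha=n-2>d-2$. The positive energy theorem identifies it with a spacelike Cauchy surface $t=w(y)$ in Minkowski space. The differential of the Gauss map of this graph into hyperbolic space is the second fundamental form, which is $O(r^{1-n})$. So the Gauss map has bounded image, which means $\sup|dw|<1$. \hfill$\Box$\\

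Next we use local uniqueness for the vacuum equations (cf.\ \cite{CG69}): \emph{a diffeomorphism between spacelike hypersurfaces of two Ricci-flat Lorentzian manifolds which preserves both fundamental forms extends near each point to an isometry matching the chosen unit normals.}\\

{\bf Proof of Proposition \ref{PR5}.} On Minkowski space we use the coordinates $(y,\tau)$ with $\tau=t-w(y)$, and we identify $\Sigma$ with $\{\tau=0\}$. Let $Y$ be the vector field along $\Sigma\subset N$ which corresponds to $\partial/\partial t$. We define
\[
\Phi(y,\tau):=\exp^h_y(\tau Y)\in N
\]
on the open set where the right side exists. By local uniqueness $\Phi$ is a local isometry near $\{\tau=0\}$. Let $A$ be the set of all $(y,\tau)$ with $\tau\geq0$ for which $\Phi$ fails to be defined and isometric on any neighbourhood of the segment $\{y\}\times[0,\tau]$. This is a closed subset of $\{\tau>0\}$ and of Minkowski space. We show that it is empty. The same argument then applies to $\tau\leq0$.

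Assume $A\neq\emptyset$. For small $\varepsilon>0$ let $q=(y_q,\tau_q)$ minimise $\tau+\varepsilon\sqrt{1+|y|^2}$ on $A$. Then $q$ is the only minimum on $A$ of
\[
\psi:=\tau+\varepsilon\sqrt{1+|y|^2}+\varepsilon\sqrt{1+|y-y_q|^2}.
\]
Since $\sup|dw|<1$, the gradient of $\psi$ is timelike. The map $\Phi$ is a local isometry near every point of
\[
\Delta:=\{\tau\geq0,\ \psi\leq\psi(q)\}\smallsetminus\{q\}.
\]

Let $B\subset\{\tau>0\}$ be a small closed Euclidean ball about $q$, and let $z\in\Delta\cap B$. Consider the $g$-geodesics of a fixed small length in $M$ which start at $\Phi(z)$ in the image under $d\Phi$ of a past timelike direction. By compactness of $\overline N$ they sweep out a set of $g$-volume at least $c_0>0$, where $c_0$ depends neither on $z$ nor on $B$.

We lift these geodesics through $\Phi$, starting at $z$. The lifts are past directed timelike curves, and $\psi$ decreases along them. So a partial lift which stays in $B$ has an end point in $\Delta$ and can be continued. If no lift reached $\partial B$, we would get
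\[
c_0\ \leq\ \vol_g\Phi(\Delta\cap B)\ \leq\ (\sup\sigma)^n\cdot\vol_\eta(B).
\]
By Proposition \ref{PR1} the function $\sigma$ is bounded. So this inequality fails once $B$ is small enough, and we fix such a $B$. Then every $z\in\Delta\cap B$ is joined to the compact set $\Delta\cap\partial B$ by a path in $\Delta\cap B$ such that both the path and its image under $\Phi$ have uniformly bounded length.

We have $\Phi^*g=(\sigma\circ\Phi)^2\eta$. The induced isomorphism of tractor bundles is bounded over $\Delta\cap\partial B$ and commutes with parallel transport. Hence it is bounded over $\Delta\cap B$. Its diagonal entries show that $\sigma\circ\Phi\geq c$ and $|d\Phi|\leq C$ there. The set $\{\sigma\geq c\}$ is a compact subset of $N$. So the geodesic $\tau\mapsto\Phi(y_q,\tau)$ extends beyond $\tau_q$, and $\Phi$ is defined and smooth near $q$.

By continuity, $\Phi$ is a local diffeomorphism at $q$ and preserves both fundamental forms of the spacelike hypersurface $\{\psi=\psi(q)\}$ near $q$. Local uniqueness gives an isometry on a neighbourhood of $q$ which agrees with $\Phi$ to first order along this hypersurface. Both maps send the $\tau$-lines to geodesics, so they coincide near $q$. The rest of the segment $\{y_q\}\times[0,\tau_q]$ lies in $\Delta$. Therefore $q\notin A$, a contradiction. \hfill$\Box$\\

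{\bf Proof of Theorem \ref{TH1}.} Minkowski space is geodesically complete, so the local isometry $\Phi$ of Proposition \ref{PR5} is a covering (cf.\ \cite[Corollary 7.29]{ON83}).

Let $p\in\II$ and let $V$ be as in Proposition \ref{PR1}. Since $n\geq4$, the set $V$ is simply connected. So there is an isometric embedding $y:V\to\RR^n$ with $\Phi\circ y=\mathrm{id}$. The functions
\[
\sigma,\quad \sigma y^0,\ \ldots,\ \sigma y^{n-1},\quad \tfrac12\sigma Q(y)
\]
are the first components of a basis of parallel tractors on $V$. By Proposition \ref{PR1} these tractors extend smoothly to $p$, and they are still a basis there. It follows from \eqref{tr} that the above functions are homogeneous coordinates of an immersion of $\overline V$ near $p$ into the M\"obius quadric, which is covered by $\EE$. In other words, $y:V\to\RR^n=\DD$ extends to a local diffeomorphism into $\EE$ near $p$, and on $\overline V$ it carries $\sigma$ to a positive multiple of $\sigma_\EE$. Near the image of $p$, the image of $V$ is open and its boundary lies in $\{\sigma_\EE=0\}$. So $y$ maps a neighbourhood of $p$ in $\hat N$ onto a neighbourhood of $y(p)$ in $\overline\DD$.

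By Proposition \ref{PR2} we can take for $p$ a spatial vertex. Then $y(p)$ is the spatial vertex of $\overline\DD$. Hence $\Phi$ is injective on
\[
V_0=\{y\in\RR^n:\ |y|<\varepsilon Q(y)\}
\]
for some $\varepsilon>0$. A deck transformation $\gamma$ of $\Phi$ is an affine isometry. For a spacelike vector $e$ and large $t$, both $te$ and $\gamma(te)$ lie in $V_0$. So $\gamma$ has a fixed point and is trivial. Thus $\Phi$ is an isometry.

By the previous paragraph, $\Phi^{-1}$ extends to a local homeomorphism $\hat N\to\overline\DD$. This map is surjective because $\hat N$ is compact. It is injective because it is open and injective on the dense open set $N$. \hfill$\Box$\\

{\bf Proof of Theorem \ref{TH2}.} By \eqref{tr}, the singular zeros of $\sigma$ are non-degenerate critical points. So $\{\sigma\neq0\}$ is dense and has finitely many components. Each component $N$, with the scale $|\sigma|$, satisfies (A). If $\overline N$ contains a singular zero, then $\hat N$ has a vertex and Theorem \ref{TH1} applies. In this case every point of $\partial N$ is a singular zero or lies on an integral curve of $\mu$ which tends to one.

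By \eqref{null} the flow of $\mu$ on $M$ preserves each component and its closure. So the closure of every component which touches $\overline N$ contains a singular zero too. As $M$ is connected, Theorem \ref{TH1} applies to all components. In particular, $M$ is conformally flat.

Let $\tilde M\to\EE$ be the developing map of the universal cover. The scale $\sigma$ corresponds to an almost Einstein scale on $\EE$, which is real-analytic and has isolated singular zeros. Since $\overline\DD$ is compact and simply connected, every component of $\{\sigma\neq0\}$ in $\tilde M$ has compact closure.

Pull the Riemannian product metric of $\EE$ back to $\tilde M$, and consider a non-constant geodesic $\gamma:[0,1)\to\tilde M$. Its image in $\EE$ extends analytically beyond $1$. So a final part of $\gamma$ lies either in $\{\sigma\neq0\}$ or in the regular part of $\{\sigma=0\}$. In both cases it lies in the closure of a single component, and therefore $\gamma$ extends. Thus $\tilde M$ is complete, and the developing map is a covering of the simply connected space $\EE$. \hfill$\Box$\\

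{\bf Proof of Corollary \ref{CO1}.} The compactification satisfies (B). Suppose that $(N,h)$ is not Minkowski space. By Theorem \ref{TH1} there is no vertex. So $\hat N$ is a compact manifold whose boundary $\II$ is empty or a smooth null hypersurface with the nowhere vanishing tangent field $\mu$.

a) A timelike line field on $\hat N$ is transverse to $\II$, so it gives a line field on the double of $\hat N$. Hence $2\chi(\hat N)-\chi(\II)=0$. Since $\chi(\II)=0$, we get $\chi(N)=0$.

b) Let $N$ be globally hyperbolic and choose a future timelike vector field on $\hat N$. Let $\II^+$ be the union of the components of $\II$ on which it points outwards. An integral curve which exists for all positive times cannot accumulate in $N$, by global hyperbolicity. It cannot accumulate on $\II$ either, by transversality. So every integral curve reaches $\II^+$. Following the curves backwards gives a continuous map from the compact set $\II^+$ onto any Cauchy surface. Hence the Cauchy surfaces are compact.

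c) We use the splitting theorem of \cite{MO26}: \emph{a timelike complete, globally hyperbolic spacetime with compact Cauchy surfaces and with $Ric(X,X)\geq0$ for timelike $X$ is isometric to a product $(\RR\times\Sigma,-dt^2+\gamma)$.} By b) it applies to $(N,h)$. The function $t$ has vanishing Hessian for the Ricci-flat metric $h$. So $\sigma t$ is the first component of a parallel tractor on $N$, and it is bounded by Proposition \ref{PR1}. Thus $\{\sigma>\varepsilon\}\subset\{|t|\leq C/\varepsilon\}$, and this set has $h$-volume at most $C/\varepsilon$. On the other hand, $\II$ is not empty and $\sigma$ vanishes to first order on it. So the same volume is at least $c\,\varepsilon^{1-n}$. For small $\varepsilon$ this is a contradiction. \hfill$\Box$

\end{sloppypar}

\end{document}
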